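\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,times}

\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\MinF}{\mathrm{Min}(\mathcal{F})}

\begin{document}

\title{Optimal Error Tolerance of Teleportation through Graph States Built with Error-Prone Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluster states move quantum information by measurement alone, but the gates that build them often have errors in the interaction strength. A cluster state chain of length $N$ is known to tolerate a fractional error that falls as $N^{-1/2}$. Here we find the best tolerance of any protocol in which $k$ error-prone Ising gates connect each position along a line to the next. The errors are unknown and may change arbitrarily from gate to gate. The optimal tolerance is $N^{-1/(2\lceil k/2\rceil)}$, up to a factor bounded independently of $k$ and $N$. For $k=\kappa\ln N$ there is a sharp threshold at the fractional error $(2/\pi)\arcsin(e^{-1/\kappa})$. Our upper bound allows perfect local processing, adaptive measurements, and two-way classical communication. The matching protocol needs no perfect two-qubit gate and measures every qubit along one fixed axis. We also show that a planar nearest-neighbor graph state built with a single layer of commuting gates reaches the optimal scaling, and that a strip of logarithmic width tolerates $4\%$ errors at every length. An echo carries the constructions over to the controlled phase and XY interactions.
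\end{abstract}

\maketitle

\section{Introduction}

Cluster states are the standard resource for measurement-based quantum computing \cite{RB01,RBB03}. All entangling gates can be applied at the start, and single-qubit measurements do the rest. The simplest task for such a state is to teleport a qubit from one end to the other. The fidelity of this process shows how much useful entanglement is left after imperfect gates.

Qin \emph{et al.}~\cite{Qin21} studied this fidelity for chains with an unknown fractional error in the interaction strength. For the Ising and XY interactions they found that two input states are transmitted perfectly. The worst input state, however, limits the error to order $N^{-1/2}$ in a chain of length $N$. They proposed refocusing pulses \cite{Jones03,Hill07} as a remedy, which requires the error to stay constant through a pulse sequence. This leaves open how much error can be tolerated with a given number of gates when the error is not constant.

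Several later and earlier results address parts of this question. Imperfect cluster states can be repaired by measurement when the gate angles are uniform or known \cite{Garrett06,Frantzeskakis22,Yamazaki25}. Graph states with redundant paths teleport perfectly when calibration identifies a path unaffected by the error \cite{Qin23}. Greenberger-Horne-Zeilinger order prepared by measurement survives Ising errors in two dimensions \cite{Zhu23,Lee22}. This follows from an exact mapping when half of the gates are perfect, and other translation-invariant errors have been studied numerically \cite{Zhu23,Yutushui26}. For general stochastic noise, length-independent thresholds exist in three dimensions \cite{RBH05} and on planar strips of polylogarithmic width \cite{Perseguers08,Harley26}.

Less is known about the limits that apply to all protocols. For a single link with dephasing noise, the optimal fidelity reduces to a classical coding problem \cite{Rains01,Tomamichel16}, and error exponents for one link are known more generally \cite{Lami24}. For a long chain, Refs.~\cite{Fawzi22,Choe24,Masajada26} show that the number of qubits or channel uses per link must grow at least as $\log N$. The most recent of these treats one-way repeaters and obtains the order $\Theta(\log N)$ for depolarizing noise \cite{Masajada26}. It leaves the constant undetermined and does not cover two-way purification and swapping.

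We solve the problem for the Ising interaction. With $k$ gates per link, we bound the optimal fidelity from both sides for every $k$, $N$, and error strength. The bounds fix the exponent that replaces $N^{-1/2}$ at each $k$, and they give the exact constant in the logarithmic law. They also show that the chain protocol of Ref.~\cite{Qin21} is exactly optimal for $k=1$, and that no refocusing sequence improves the exponents when the error changes from pulse to pulse.

Our constructions combine familiar tools: repetition codes \cite{Jiang09}, the parity measurement of Refs.~\cite{Zhu23,Lee22}, randomized pulses \cite{Wallman16}, and lattice decoding \cite{Dennis02,Perseguers08}. The main new ingredient is the upper bound. It uses determinants, as do known bounds for chains of entangled pairs \cite{Verstraete04,Gour05}, but it applies when many gates per link protect a single qubit. It shows that the failures of different links accumulate even under two-way communication.

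Section~\ref{sec:model} defines the problem and states the main result. Section~\ref{sec:classical} reduces teleportation to classical decoding. Section~\ref{sec:layer} treats graph states built with one layer of gates, and Sec.~\ref{sec:optimal} constructs the states that reach the sharp threshold. Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:other} turns to the controlled phase and XY interactions, and Sec.~\ref{sec:summary} summarizes.

\section{Teleportation Fidelity and Optimal Error Tolerance}
\label{sec:model}

We place stations $0,1,\dots,N$ on a line and call the gap between stations $j-1$ and $j$ link $j$. A station can hold several qubits, such as one column of a lattice. With Pauli matrices $X,Y,Z$, the Ising gate is
\begin{align}
U(\theta)=e^{-i\theta Z\otimes Z}.
\end{align}
Each use of the gate, labeled by $g$, has its own error:
\begin{align}
\theta_g=\frac{\pi}{4}(1+\varepsilon_g),\qquad |\varepsilon_g|\le\varepsilon<1 .
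\label{eq:error}
\end{align}
The $\varepsilon_g$ are unknown numbers fixed before the run. They are otherwise arbitrary, even for repeated gates on the same pair of qubits. As in Ref.~\cite{Qin21}, single-qubit gates and measurements are perfect.

A \emph{protocol} receives a qubit at station $0$ and must deliver a qubit at station $N$ on every run. The stations start with no shared entanglement and apply at most $k$ Ising gates across each link. They may interleave these gates with arbitrary operations inside each station and with any finite number of rounds of measurement and classical communication. Our upper bound covers all such protocols. In our constructions every two-qubit gate, including those inside a station, is an error-prone Ising gate.

Let $\mathcal{F}_{\hat r}$ be the fidelity for the pure input state with Bloch vector $\hat r$, averaged over measurement outcomes. Let $\bar{\mathcal F}$ be its mean over the Bloch sphere. We define the \emph{contrast}
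\begin{align}
C=3\bar{\mathcal F}-2 .
\end{align}
Perfect teleportation has $C=1$, and a classical channel has $C\le0$ \cite{Horodecki99}. The optimal contrast is
\begin{align}
C_*(N,k,\varepsilon)=\sup_{\text{protocols}}\ \inf_{|\varepsilon_g|\le\varepsilon} C .
\end{align}

For the chain of Ref.~\cite{Qin21}, and for all protocols constructed below, the minimum fidelity is $\MinF=(1+C)/2$. The criterion $\MinF>2/3$ of Ref.~\cite{Qin21} then reads $C>1/3$. We therefore define the tolerance $\varepsilon_{\max}$ as the supremum of all $\varepsilon$ with $C_*>1/3$. Any other target between $0$ and $1$ would change only constant factors.

We can now state the main result. Set
\begin{align}
s=\sin(\pi\varepsilon/2),\qquad t=\lceil k/2\rceil .
\end{align}
For all $N\ge1$, $k\ge1$, and $0<\varepsilon<1$,
\begin{align}
\left(1-s^{2t}\right)^N\le C_*\le\left(1-\frac{s^{2t}}{16t}\right)^N .
\label{eq:main}
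\end{align}
For $k=1$ we obtain the exact value $C_*=\cos^N(\pi\varepsilon/2)$. Sections~\ref{sec:optimal} and \ref{sec:upper} prove these statements.

Equation~\eqref{eq:main} determines the tolerance. With $a_N=1-3^{-1/N}$, it gives
\begin{align}
a_N^{1/(2t)}\le\sin(\pi\varepsilon_{\max}/2)\le(16t\,a_N)^{1/(2t)} .
\label{eq:sine}
\end{align}
The ratio of the two bounds is at most $4$ and tends to $1$ as $k$ grows. Using $2/3\le Na_N\le\ln3$ and $2s/\pi\le\varepsilon\le s$, we find
\begin{align}
0.5\,N^{-1/(2t)}\le\varepsilon_{\max}\le4.2\,N^{-1/(2t)} .
\label{eq:law}
\end{align}
Thus two gates per link cannot improve on $N^{-1/2}$, three gates give $N^{-1/4}$, and five give $N^{-1/6}$.

Equation~\eqref{eq:main} also yields a sharp threshold. For $k=\lceil\kappa\ln N\rceil$, the product $Ns^{2t}$ is of order $N^{1+\kappa\ln s}$. Hence, as $N\to\infty$,
\begin{align}
C_*\to\begin{cases}1,&\varepsilon<\varepsilon_c,\\0,&\varepsilon>\varepsilon_c,\end{cases}
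\qquad
\varepsilon_c=\frac{2}{\pi}\arcsin e^{-1/\kappa}.
\label{eq:threshold}
\end{align}
Equivalently, every error $\varepsilon<1$ can be tolerated, and the necessary and sufficient number of gates per link is $[1+o(1)]\ln N/\ln(1/s)$.

\section{Teleportation as Classical Decoding}
\label{sec:classical}

All of our constructions have the following form. Every qubit except the input starts in $\ket{+}$, the $+1$ eigenstate of $X$. We apply Ising gates and single-qubit rotations about $x$. We then measure $X$ on every qubit except the output, with results $m_v=\pm1$. Finally we apply $Z^aX^b$ to the output. Here $(-1)^a=\prod_v m_v$, and a classical decoder chooses the bit $b$.

\subsection{Perfect transmission along one axis}

Every gate in such a circuit commutes with $\prod_vX_v$, whatever its error. The Kraus operator $K_m$ from input to output therefore obeys $XK_m=(-1)^aK_mX$. It follows that the corrected operator $Z^aX^bK_m$ commutes with $X$ and can be written as $\alpha_m+\beta_mX$.

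Trace preservation gives $\sum_m(|\alpha_m|^2+|\beta_m|^2)=1$ and $\sum_m\mathrm{Re}(\alpha_m^*\beta_m)=0$. With $P=\sum_m|\beta_m|^2$, the fidelity is then
\begin{align}
\mathcal F_{\hat r}=\sum_m|\alpha_m+\beta_mr_x|^2=1-P\,(1-r_x^2).
\label{eq:fidelity}
\end{align}
In particular, $\MinF=1-P$ and $C=1-2P$. Inputs along $\pm\hat x$ are transmitted perfectly on any graph. This extends the perfect transmission found for chains in Ref.~\cite{Qin21}, where additional single-qubit rotations place the protected axis along $y$.

The number $P$ is the probability that the input $\ket0$ emerges as $\ket1$. We can thus find the fidelity of every input by following one classical bit.

\subsection{Spins, copies, and checks}

We divide the qubits into \emph{spins} and \emph{helpers}. The input and output are spins. Once prepared, a spin meets only Ising gates, which commute with its $Z$ operator. The decoder uses only helper outcomes.

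The $X$ outcomes of the spins enter only the correction $Z^a$, which does not affect $P$. To compute $P$, we may therefore measure each spin in the $Z$ basis immediately after its preparation. This makes it a classical variable $\sigma_v=\pm1$. A spin prepared in $\ket+$ is uniformly random. The decoder estimates $\sigma_{\rm in}\sigma_{\rm out}$ and sets $(-1)^b$ equal to its estimate, so $P$ is the probability of a wrong estimate.

We use three elements and write $\delta_g=\pi\varepsilon_g/4$.

\emph{Copy.} We couple spin $u$ to a fresh qubit $v$ with one gate and then apply $e^{-i\pi X_v/4}$. The gate leaves $v$ with Bloch vector $(\cos2\theta_g,\sigma_u\sin2\theta_g,0)$, and the rotation takes $y$ to $z$. Qubit $v$ now serves as a spin, and it differs from $\sigma_u$ with probability
\begin{align}
p_{\rm copy}=\sin^2\delta_g .
\label{eq:copy}
\end{align}

\emph{Check.} We couple a helper to spins $u$ and $v$ with gates $1$ and $2$ \cite{Zhu23,Lee22}. Its outcome is $m=-1$ with probability $\sin^2(\theta_1\sigma_u+\theta_2\sigma_v)$. We take $-m$ as a report of $\sigma_u\sigma_v$. The report is wrong with probability
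\begin{align}
p_{\rm check}=\sin^2(\delta_1+\sigma_u\sigma_v\delta_2)\le s^2 .
\label{eq:check}
\end{align}

\emph{Randomized check.} We draw a fair sign $\tau$ and, if $\tau=-1$, apply $X$ to the helper between its two gates. This replaces $\sigma_u$ by $\tau\sigma_u$ in the outcome probabilities, so the report is now $-\tau m$. Averaging Eq.~\eqref{eq:check} over $\tau$, the report is wrong with probability
\begin{align}
p_{\rm rand}=\frac{1-\cos2\delta_1\cos2\delta_2}{2}\le\frac{s^2}{2}.
\label{eq:rand}
\end{align}

Given the spin values, the reports of different helpers are independent. The faults of copies and randomized checks are also independent of each other and of the spins they act on. These rules are exact for coherent errors of any allowed size.

We will repeatedly need the failure probability of a majority vote. Suppose that $\ell$ independent reports are each wrong with probability at most $p\le1/2$, and let $w^2=4p(1-p)$. The probability $q_\ell$ that at least half are wrong satisfies
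\begin{align}
q_\ell\le w^\ell,\qquad q_{2n-1}\le w^{2n}/2 .
\label{eq:tail}
\end{align}
To see this, raise all the error probabilities to $p$. Each failing pattern then has probability at most $p^{\lceil\ell/2\rceil}(1-p)^{\lfloor\ell/2\rfloor}$. There are at most $2^\ell$ such patterns, and exactly $2^{\ell-1}$ when $\ell$ is odd.

\section{Graph States from One Layer of Error-Prone Ising Gates}
\label{sec:layer}

We first keep the setting of Ref.~\cite{Qin21} and change only the graph. All gates commute and can be applied at once, and the measurements are fixed in advance. In this section $N$ is even and $\varepsilon\le1/2$. Equation~\eqref{eq:check} lets us use Eq.~\eqref{eq:tail} with $p=s^2$, so that $w=\sin(\pi\varepsilon)$.

\subsection{Necklace graph}

We put one spin at each even station and $k$ helpers at each odd station. Every helper checks the two neighboring spins, so $k$ gates cross each link. For $k=1$ this is the cluster state chain.

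The decoder estimates the parity of each neighboring pair of spins by a majority of $2t-1$ reports and multiplies the estimates. These parities are independent and uniformly random, so the $N/2$ estimates fail independently. The values of $1-2P$ for independent signs multiply, which gives
\begin{align}
C\ge\left[1-\sin^{2t}(\pi\varepsilon)\right]^{N/2}.
\label{eq:necklace}
\end{align}
Three helpers already give a tolerance of order $N^{-1/4}$, with a total pulse area of $3\pi/4$ per link. The Ising refocusing sequence of Ref.~\cite{Qin21} also reduces the infidelity to order $\varepsilon^4$, but it has area $17\pi/4$ and needs a constant error.

The necklace does better still if all gates have the same error $\varepsilon$, the case for which Ref.~\cite{Qin21} derived its scaling law. By Eq.~\eqref{eq:check}, a report is then never wrong when $\sigma_u\sigma_v=-1$. (The same asymmetry appears in Refs.~\cite{Zhu23,Yutushui26}.) The decoder should choose $+1$ whenever any of the $k$ helpers reports $+1$. It fails with probability $s^{2k}/2$ per pair of spins, and so
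\begin{align}
\MinF=\frac{1+\left[1-\sin^{2k}(\pi\varepsilon/2)\right]^{N/2}}{2}.
\label{eq:uniform}
\end{align}
This formula holds for all $\varepsilon$, and the decoder does not need to know $\varepsilon$. For $k=1$ it is the result of Ref.~\cite{Qin21} for $N+1$ qubits. In general it gives a tolerance of order $N^{-1/(2k)}$ for uniform errors. Comparison with Eq.~\eqref{eq:law} shows that, for $k\ge2$, errors which vary from gate to gate are strictly harder to correct.

\subsection{Planar lattice}

The spins of the necklace have up to $2k$ neighbors. To obtain a bounded degree, we take a grid of spins with $N/2+1$ columns and $2t-1\ge3$ rows, and put a helper on every edge. The result is a strip of the Lieb lattice, which is a subgraph of the square lattice. It has $4t-3$ rows of qubits, and $2t-1$ gates cross each link. The input and output sit at the two lower corners.

The decoder finds a spin configuration that contradicts as few reports as possible and reads off $\sigma_{\rm in}\sigma_{\rm out}$. Minimum-weight matching does this efficiently \cite{Dennis02}. In Appendix~\ref{app:contours} we show that, if $u=3\sin(\pi\varepsilon)<1$, then
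\begin{align}
1-\MinF\le\frac{2u^2}{3(1-u)^2}+\frac{Nu^{2t}}{4(1-u^2)}
\label{eq:lattice}
\end{align}
for every allowed assignment of errors. The first term comes from the two ends and does not depend on $N$.

If $u\le0.377$ and $Nu^{2t}\le1/7$, the right side is less than $0.29$, so that $\MinF>0.71$. Since $u\le3\pi\varepsilon$ and $0.377^2<1/7$, both conditions hold when
\begin{align}
\varepsilon\le0.04\,N^{-1/(2t)} .
\end{align}
A planar nearest-neighbor graph state therefore attains Eq.~\eqref{eq:law} up to an absolute constant.

Both conditions also hold when $\varepsilon\le0.04$ and $t=1+\lceil\log_7N\rceil$. A strip of logarithmic width thus tolerates arbitrary $4\%$ errors at every length. We have not optimized this number. The planar construction of Ref.~\cite{Harley26} handles more general noise, but it uses concatenated codes and polylogarithmic width.

\section{Resource States with the Sharp Threshold}
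\label{sec:optimal}

A check combines the errors of two gates, which is why Eq.~\eqref{eq:necklace} contains $\sin(\pi\varepsilon)$ in place of $s$. To reach the lower bound in Eq.~\eqref{eq:main}, we cross each link with copies, which use one gate each. We move the checks inside the stations, where they can be repeated.

Station $j$ holds a spin $h_j$. The input is $h_0$, the output is $h_N$, and all $h_j$ with $j\ge1$ start in $\ket+$. For each $j\ge1$ we make $2t-1\le k$ copies of $h_{j-1}$ in station $j$. We then compare each copy with $h_j$ using $2n-1$ randomized checks. The circuit consists of three layers of commuting Ising gates: the copy gates, the first gate of every check, and the second gate of every check.

For each copy, the decoder takes the majority of its $2n-1$ reports. By Eqs.~\eqref{eq:rand} and \eqref{eq:tail}, this majority is wrong with probability at most $\xi/2$, where
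\begin{align}
\xi=\left[1-\cos^4(\pi\varepsilon/2)\right]^n .
\end{align}
We treat the majority as a vote for the product of the spins $h_{j-1}$ and $h_j$. The vote is wrong when either the copy or the majority is wrong, but not both. By Eq.~\eqref{eq:copy}, this has probability at most $p'$, where
\begin{align}
1-2p'=(1-\xi)\cos(\pi\varepsilon/2).
\end{align}

All votes fail independently. The decoder takes the majority of the $2t-1$ votes on each link and multiplies the results over the links. Equation~\eqref{eq:tail} gives
\begin{align}
C\ge\left\{1-\left[4p'(1-p')\right]^t\right\}^N .
\label{eq:achieve}
\end{align}
Here $4p'(1-p')\le s^2+2\xi$, and $\xi\to0$ as $n\to\infty$ for every $\varepsilon<1$. This proves the lower bound in Eq.~\eqref{eq:main}.

A small $n$ is enough in practice. If $2\xi\le s^2/t$, then $[4p'(1-p')]^t\le e\,s^{2t}$, which suffices for Eq.~\eqref{eq:threshold}. At fixed $\varepsilon$ this requires $n=\mathcal O(\log k)$, or $\mathcal O(k\log k)$ qubits per station.

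For $k=1$ we can simply copy the spin from each station to the next. Equation~\eqref{eq:copy} then gives $C\ge\cos^N(\pi\varepsilon/2)$, the same value as the cluster state chain.

\section{Upper Bound on the Fidelity of Any Protocol}
\label{sec:upper}

We now prove the upper bound in Eq.~\eqref{eq:main}. A direct argument would ask for the probability that all $k$ gates of a link fail to entangle. This probability is of order $\varepsilon^{2k}$ and gives the wrong exponent. We must instead show that faults on just half of the gates already cause a loss, and that this loss compounds along the line.

We fix an arbitrary protocol. By adding gates that act on discarded qubits, we may assume that every run uses exactly $k=2t$ gates per link.

\subsection{Reversed gates}

Choose each $\varepsilon_g=\pm\varepsilon$ independently with equal probabilities. The worst-case contrast is at most the contrast of the averaged channel, so it suffices to bound the latter.

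The gate $U(\theta)$ multiplies coherences between the two eigenspaces of $Z\otimes Z$ by $e^{\mp2i\theta}$ and leaves everything else unchanged. Averaging gives the factor $\mp i\cos(\pi\varepsilon/2)$. We obtain the same channel by applying $U(\pi/4)$ with probability $1-p$ and the reversed gate $U(-\pi/4)$ with probability $p$, where
\begin{align}
p=\sin^2(\pi\varepsilon/4)<1/2,\qquad 4p(1-p)=s^2 .
\end{align}
We record the reversed gates of link $j$ in a string $S_j\in\{0,1\}^k$. A string $S$ with $|S|$ ones has probability
\begin{align}
\Pi(S)=p^{|S|}(1-p)^{k-|S|}.
\end{align}

\subsection{Kraus operators and determinants}

Let $m$ be the complete record of a run. We include in it all random choices, the Kraus index of every local operation, and the results of measuring all discarded qubits. Each record defines a $2\times2$ Kraus operator $K_m(S_1,\dots,S_N)$ from input to output. It is linear in each of the $Nk$ gate operators, even for an adaptive protocol, because $m$ fixes all other operations and their order.

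Writing $\|K\|^2=\Tr K^\dagger K$, trace preservation gives
\begin{align}
\sum_m\|K_m(S_1,\dots,S_N)\|^2=2 .
\label{eq:norm}
\end{align}
For complex functions $f_1,\dots,f_N$ on $\{0,1\}^k$, we define
\begin{multline}
K_m(f_1,\dots,f_N)\\
=\sum_{S_1,\dots,S_N}\Big[\prod_jf_j(S_j)\Big]K_m(S_1,\dots,S_N).
\end{multline}

Consider the functions $\chi_x(S)=(-1)^{x\cdot S}$ with $x\in\{0,1\}^k$. Setting $f_j=\chi_x$ replaces each gate of link $j$ by one of
\begin{align}
U(\theta)+U(-\theta)&=2\cos\theta\;I\otimes I,\nonumber\\
U(\theta)-U(-\theta)&=-2i\sin\theta\;Z\otimes Z .
\label{eq:product}
\end{align}
Both are product operators. The whole run then factorizes across link $j$, with the input on one side and the output on the other. So $K_m$ has rank at most one:
\begin{align}
\det K_m(f_1,\dots,f_N)=0\quad\text{if some } f_j=\chi_x .
\label{eq:zero}
\end{align}

We call a finite list $\mathcal A$ of functions a \emph{frame} if
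\begin{align}
\sum_{f\in\mathcal A}f(S)f(S')^*=\omega(S)\,\delta_{SS'}
\label{eq:frame}
\end{align}
for some function $\omega$. Its \emph{weight} is $W(\mathcal A)=\sum_S\omega(S)=\sum_{f\in\mathcal A}\|f\|^2$. Given one frame per link, we set
\begin{align}
D(\mathcal A_1,\dots,\mathcal A_N)=\sum_m\sum_{f_j\in\mathcal A_j}|\det K_m(f_1,\dots,f_N)| .
\end{align}

This quantity has two properties. First, $|\det K|\le\|K\|^2/2$. When we sum $\|K_m\|^2$ over the frames, Eq.~\eqref{eq:frame} removes all cross terms. Equation~\eqref{eq:norm} then gives
\begin{align}
D(\mathcal A_1,\dots,\mathcal A_N)\le\prod_jW(\mathcal A_j).
\label{eq:DW}
\end{align}

Second, suppose that $\mathcal A$ has $\omega=\Pi$. Then the operators $K_m(f_1,\dots,f_N)$ with all $f_j\in\mathcal A$ are Kraus operators for the averaged channel. A qubit channel with Kraus operators $K$ has $\bar{\mathcal F}=(2+\sum_K|\Tr K|^2)/6$ \cite{Horodecki99}. Since $|\Tr K|$ is at most the sum of the singular values, we have $|\Tr K|^2\le\|K\|^2+2|\det K|$. Therefore
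\begin{align}
C=\frac12\sum_K|\Tr K|^2-1\le D(\mathcal A,\dots,\mathcal A).
\label{eq:CD}
\end{align}

\subsection{Lowering the weight of each link}

We now choose a frame with $\omega=\Pi$ and use Eq.~\eqref{eq:zero} to exchange it for a frame of smaller weight.

Let $B$ be the set of strings with $|S|\le t$. The fraction $\mu$ of strings outside $B$ is slightly less than one half:
\begin{align}
2\mu=1-\beta,\qquad \beta=4^{-t}\binom{2t}{t}\ge\frac{1}{2\sqrt t}.
\label{eq:beta}
\end{align}
Every string in $B$ has probability at least $c=p^t(1-p)^t$, and $2^kc=s^{2t}$. We split $\chi_x=b_x+d_x$, where $b_x$ is supported on $B$ and $d_x$ on its complement.

The frame $\mathcal A$ has two kinds of members:
\begin{enumerate}
\item[(i)] $\sqrt{c/2^k}\,b_x$ for each $x$;
\item[(ii)] for each $S$, the function supported on $S$ alone, with value $\sqrt{\Pi(S)-c}$ if $S\in B$ and $\sqrt{\Pi(S)}$ otherwise.
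\end{enumerate}
The identity $\sum_x\chi_x(S)\chi_x(S')=2^k\delta_{SS'}$ shows that $\mathcal A$ is a frame with $\omega=\Pi$ and weight $1$. The members of kind (i) contribute $s^{2t}(1-\mu)$ to this weight.

Fix a link $j$, a record $m$, and the functions on all other links. Then $Q(f)=\det K_m(\dots,f,\dots)$ is a quadratic form in the function $f$ on link $j$. By Eq.~\eqref{eq:zero}, $Q(b_x+d_x)=0$, so the cross term between $b_x$ and $d_x$ equals $-Q(b_x)-Q(d_x)$. For any $\lambda>0$, it follows that
\begin{align}
Q(b_x-\lambda d_x)=(1+\lambda)\left[Q(b_x)+\lambda Q(d_x)\right].
\end{align}
The triangle inequality now gives
\begin{align}
|Q(b_x)|\le\left|Q\!\left(\frac{b_x-\lambda d_x}{\sqrt{1+\lambda}}\right)\right|+\left|Q\!\left(\sqrt\lambda\,d_x\right)\right| .
\label{eq:exchange}
\end{align}

Let $\mathcal A'$ be the list obtained from $\mathcal A$ by replacing each $b_x$ with the two functions on the right of Eq.~\eqref{eq:exchange}, keeping the prefactor $\sqrt{c/2^k}$. Each new function is $\chi_x$ times a function independent of $x$. The sum over $x$ is therefore still diagonal, and $\mathcal A'$ is a frame.

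By Eq.~\eqref{eq:exchange}, replacing $\mathcal A$ with $\mathcal A'$ on one link cannot decrease $D$, whichever frames sit on the other links. We make this replacement on every link in turn. Equations~\eqref{eq:CD} and \eqref{eq:DW} then give
\begin{align}
C\le D(\mathcal A',\dots,\mathcal A')\le W(\mathcal A')^N .
\label{eq:CW}
\end{align}

It remains to compute the weight. The new members contribute
\begin{align}
s^{2t}\left[\frac{1-\mu+\lambda^2\mu}{1+\lambda}+\lambda\mu\right].
\end{align}
We choose $1+\lambda=(2\mu)^{-1/2}$, which exceeds $1$ because $\mu<1/2$. The bracket becomes $2\sqrt{2\mu}-3\mu$. Subtracting the old contribution $s^{2t}(1-\mu)$, we find
\begin{align}
W(\mathcal A')=1-s^{2t}\left(1-\sqrt{2\mu}\right)^2\le1-\frac{s^{2t}}{16t}.
\end{align}
The last step uses $1-\sqrt{1-\beta}\ge\beta/2$ and Eq.~\eqref{eq:beta}. Together with Eq.~\eqref{eq:CW}, this proves the upper bound in Eq.~\eqref{eq:main}.

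For $k=1$ we can do without the extra gate. Take the frame consisting of $\sqrt{p/2}\,\chi_0$, $\sqrt{p/2}\,\chi_1$, and the function with value $\sqrt{1-2p}$ on $S=0$ and zero on $S=1$. It has $\omega=\Pi$. By Eq.~\eqref{eq:zero}, dropping its first two members leaves $D$ unchanged. Hence $C\le(1-2p)^N=\cos^N(\pi\varepsilon/2)$, and the Ising chain protocol of Ref.~\cite{Qin21} is exactly optimal.

\subsection{Refocusing pulses and dephasing channels}

The proof extends to gates with any pulse areas fixed in advance. Appendix~\ref{app:areas} shows that the upper bound in Eq.~\eqref{eq:main} then holds with $s^2$ replaced by $\varepsilon^2(1-\varepsilon^2/4)$. It follows that $\varepsilon_{\max}\le5N^{-1/(2t)}$. When the error can change between pulses, no sequence of $k$ Ising pulses per link improves on the exponent of a majority vote.

The proof also applies to repeater chains. A randomly reversed gate acting on $\ket+\ket+$ produces a Bell pair with one type of Pauli error of probability $p$. Teleportation through this pair simulates the qubit dephasing channel. Equation~\eqref{eq:main}, with $s^2=4p(1-p)$, therefore holds for $k$ uses of that channel per link, where the repetition code supplies the lower bound. For dephasing noise this fixes the constant in the logarithmic law of Ref.~\cite{Masajada26} and extends the law to two-way protocols.

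\section{Controlled Phase and XY Interactions}
\label{sec:other}

The other two interactions of Ref.~\cite{Qin21} generate
\begin{align}
U_{\rm CP}(\theta)&=e^{-i\theta(1-Z_1)(1-Z_2)},\nonumber\\
U_{\rm XY}(\theta)&=e^{-i\theta(X_1X_2+Y_1Y_2)} .
\end{align}
A standard echo \cite{Hill07,Qin21} extracts an Ising gate from each:
\begin{align}
\left[X_1X_2\,U_{\rm CP}(\theta/2)\right]^2&=e^{-i\theta}e^{-i\theta Z_1Z_2},\nonumber\\
\left[X_1\,U_{\rm XY}(\theta/2)\right]^2&=e^{-i\theta X_1X_2}.
\end{align}
Hadamard gates bring the second line to the form $U(\theta)$.

Suppose that the two half pulses of an echo have the same error. The result is then exactly the error-prone gate of Eq.~\eqref{eq:error}, with no extra interaction time. All constructions in Secs.~\ref{sec:layer} and \ref{sec:optimal} carry over, and the errors of different echoes remain arbitrary.

A logarithmic number of gates per link is also necessary for these interactions. The argument resembles the use of entanglement-breaking components in Ref.~\cite{Masajada26}. Fix a two-qubit Hamiltonian $H$, an area $\theta\ne0$, and $\varepsilon>0$. Exponentials with distinct frequencies are linearly independent on any interval. The gates $e^{-i\theta(1+\varepsilon')H}$ with $|\varepsilon'|\le\varepsilon$ therefore span all spectral projectors of $H$, and hence the identity.

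Write $I=\sum_ic_iU_i$ in terms of finitely many such gates, and let $\Lambda=\sum_i|c_i|$. Apply $U_i$ with probability $|c_i|/\Lambda$. By the Cauchy-Schwarz inequality, this channel minus $\Lambda^{-2}$ times the identity channel is completely positive. In effect, each gate is omitted with probability $\Lambda^{-2}$. If all gates on some link are omitted, the contrast is at most zero. Thus
\begin{align}
C\le\left(1-\Lambda^{-2k}\right)^N
\end{align}
for some allowed assignment of errors. This bound requires $k=\Omega(\log N)$ but does not give the sharp constant.

\section{Summary}
\label{sec:summary}

We have determined how much error in the Ising interaction strength can be tolerated in teleportation over a distance $N$. With $k$ gates per link, the optimal tolerance is of order $N^{-1/(2\lceil k/2\rceil)}$. The $N^{-1/2}$ law of the cluster state chain is the case $k=1$. For $k=\kappa\ln N$ the tolerance approaches the sharp threshold $(2/\pi)\arcsin(e^{-1/\kappa})$, which neither perfect local processing nor two-way communication can raise.

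The sharp threshold is reached with three layers of commuting gates and $\mathcal O(k\log k)$ qubits per station. Planar graph states built with one layer reach the optimal tolerance up to a constant factor. Both constructions rely on perfect single-qubit operations and on the symmetry of the Ising error.

Several questions remain. Our two bounds on the loss per link differ by a factor of $16\lceil k/2\rceil$. We do not know whether the exponent in Eq.~\eqref{eq:uniform} is optimal for uniform errors. The optimal exponents for controlled phase and XY gates used without an echo are also open.

\appendix

\section{Decoding on the Planar Lattice}
\label{app:contours}

Here we prove Eq.~\eqref{eq:lattice} by counting contours, following the method of Ref.~\cite{Dennis02}. Edges refer to the grid of spins, which has one report per edge and $L=N/2$ edges in its bottom row. We condition on the true spins $\sigma$. The reports are then independent, and each is wrong with probability at most $s^2\le1/2$.

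Let $\hat\sigma$ be the configuration found by the decoder. If the estimate of $\sigma_{\rm in}\sigma_{\rm out}$ is wrong, then the set of vertices with $\hat\sigma_v\ne\sigma_v$ contains exactly one of the input and output. The edges leaving this set separate the two, so they contain a minimal separating set $\Gamma$. On every edge of $\Gamma$, the parities of $\hat\sigma$ and $\sigma$ are opposite.

Removing $\Gamma$ splits the grid into two connected parts. Flipping $\hat\sigma$ on one part changes its parities on $\Gamma$ and nowhere else. This cannot reduce the number of contradicted reports, so $\hat\sigma$ agrees with at least half of the reports on $\Gamma$. All of those reports are wrong. For a given $\Gamma$ with $\ell$ edges, this has probability at most $q_\ell$.

By planar duality, $\Gamma$ is a cycle in the dual graph. It must meet both boundary paths from the input to the output. It is therefore a self-avoiding walk through the plaquettes that enters across the bottom row and leaves across the left, top, or right side. Given the entry edge, there are at most $3^{\ell-1}$ such walks with $\ell$ edges.

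A walk that leaves through the left or right side must enter through one of the $\ell-1$ bottom edges nearest that side. A walk that leaves through the top has $L$ possible entry edges and $\ell\ge2t-1$. The union bound gives
\begin{align}
P\le\sum_{\ell\ge2}2(\ell-1)3^{\ell-1}q_\ell+L\sum_{\ell\ge2t-1}3^{\ell-1}q_\ell .
\end{align}
We apply Eq.~\eqref{eq:tail} with $w=\sin(\pi\varepsilon)=u/3$. The first sum is at most $2u^2/[3(1-u)^2]$. In the second we pair $\ell=2n-1$ with $\ell=2n$ and obtain at most
\begin{align}
L\sum_{n\ge t}\left(\frac1{18}+\frac13\right)u^{2n}\le\frac{Nu^{2t}}{4(1-u^2)} .
\end{align}
Since $1-\MinF=P$, this proves Eq.~\eqref{eq:lattice}.

\section{Arbitrary Pulse Areas}
\label{app:areas}

Suppose that a gate has a prescribed area $\theta$ and acts as $U(\theta(1+\varepsilon_g))$. Equation~\eqref{eq:product} holds for every $\theta$. To repeat the proof of Sec.~\ref{sec:upper}, we only need a distribution of allowed errors that reverses the gate with probability $p=\varepsilon^2/4$.

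A mixture of gates $U(\phi)$ is fixed by the mean $\zeta$ of $e^{-2i\phi}$. The allowed errors trace out an arc of the unit circle centered on $e^{-2i\theta}$. Their mixtures fill the convex hull of this arc, which is the part of the unit disk with
\begin{align}
\mathrm{Re}\left(\zeta e^{2i\theta}\right)\ge1-2\sin^2\varphi,\quad \varphi=\min(|\theta|\varepsilon,\pi/2).
\end{align}
Random reversal corresponds to $\zeta=(1-p)e^{-2i\theta}+pe^{2i\theta}$, for which the left side is $1-2p\sin^22\theta$. It can therefore be realized whenever $p\sin^22\theta\le\sin^2\varphi$.

Let $\vartheta=\min(|\theta|,\pi/2)$. Concavity of the sine gives
\begin{align}
\sin\varphi\ge\sin(\varepsilon\vartheta)\ge\varepsilon\sin\vartheta\ge\frac{\varepsilon}{2}|\sin2\theta| .
\end{align}
Thus $p=\varepsilon^2/4$ is possible for every area. The proof in Sec.~\ref{sec:upper} then applies with $s^2$ replaced by $4p(1-p)=\varepsilon^2(1-\varepsilon^2/4)$.

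\end{document}
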